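\documentclass[11pt,onecolumn]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[bottom=1.3in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\mc}{\mathcal}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rnn}{\mathbb{R}_{\geqslant 0}}
\newcommand{\cat}{\mathtt{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\CP}{\mathrm{CP}}

\title{\textsc{The Conic Extension Theorem\\ from a Single Functional}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
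General conic systems place ordered vector spaces and operator systems in one framework. Their extension theorem, due to De les Coves, van der Eyden and Netzer, has among its special cases the homomorphism theorem and finite-dimensional versions of the theorems of Farkas, Riesz and Arveson. The original proof builds a duality theory of conic systems, deduces that approximate extensions exist, and passes to a limit. In this work we prove the theorem directly from the definitions, by extending one linear functional at one level. No dual systems, closures or compactness arguments are needed. The proof also gives more: the ambient system may be arbitrary, and the two alternative hypotheses become instances of one algebraic condition. This condition covers extensions of group-invariant maps, where the original sharpness hypothesis fails.
\end{abstract}

\tableofcontents

\section{Introduction}

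An operator system is a family of convex cones, one for each matrix size, which is stable under compressions. De les Coves, van der Eyden and Netzer \cite{BOS} replaced the matrix spaces and compressions by the image of a functor, called a \emph{stem}, and obtained \emph{general conic systems}. These have since been used, for example, to construct self-dual tensor products of cones \cite{Netzer}. The role of the matrix algebras is taken by the \emph{intrinsic systems} $\mc A_c$, whose base cones are denoted $A(c)$.

The headline result of \cite{BOS} is the extension theorem \cite[Theorem 3.25]{BOS}. Let $\Theta$ be a linear map into the space underlying $\mc A_c$. Suppose that $\Theta$ is onto, or that $\Theta$ hits the interior of $A(c)$ and $A(d)$ is sharp. The theorem asserts that every completely positive map $\Psi\colon\Theta^{-1}(\mc A_c)\to\mc A_d$ equals $\Phi\circ\Theta$ for some completely positive $\Phi\colon\mc A_c\to\mc A_d$.

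The only earlier proof for arbitrary stems that we know of is the original one. It first constructs dual systems, proves biduality, computes the duals of images and of finitely generated systems, and shows that the dual of $\mc A_c$ is generated by a maximally entangled state \cite[Proposition 3.15, Theorems 3.17 and 3.18]{BOS}. These results yield maps $\Phi_n$ with $\Phi_n\circ\Theta\to\Psi$. The hypotheses then bound the sequence, and $\Phi$ is the limit of a subsequence. Our starting point is the question:
\begin{quote}
How much of this theory does the extension theorem need?
\end{quote}

We show that the definitions suffice. Positivity in $\mc A_d$ is tested by moving to the level $d^*$ and applying the evaluation functional. So we turn $\Psi$ into a functional at that level, extend this functional one dimension at a time, and read the result as the map $\Phi$ (Theorem~\ref{thm:ext}). The only auxiliary fact is M.~Riesz' lemma on positive functionals, whose short proof is included. Table~\ref{tab:compare} compares the two proofs.

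\begin{table}[t]
\centering\small
\begin{tabular}{p{2.9cm}|p{5.7cm}|p{4.5cm}}
 & Proof in \cite{BOS} & Proof given here\\ \hline
Auxiliary notions & cointrinsic cones and systems, dual systems, images, generated systems & none\\ \hline
Prior results on conic systems & Lemma 3.5, Proposition 3.15, Theorems 3.17 and 3.18 & none\\ \hline
Convexity & biduality of closed cones, at all levels & Lemma~\ref{lem:riesz}, at one level\\ \hline
Origin of $\Phi$ & approximation, boundedness, convergent subsequence & finitely many choices of a real number
\end{tabular}
\caption{\small The ingredients of the two proofs of the extension theorem.}
\label{tab:compare}
\end{table}

Trading a map for a functional is a classical idea. It is the textbook route to Arveson's theorem \cite{Arveson} for matrix-valued maps \cite[Chapter 6]{Paulsen}. St{\o}rmer used it for mapping cones \cite{Stormer86,Stormer20}, and Bluhm, Jen\v{c}ov\'a and Nechita derived an extension theorem for general probabilistic theories from Riesz' lemma \cite[Section 4]{BJN}. For stems, the correspondence between maps and functionals is \cite[Proposition 3.15]{BOS}, and our two positivity checks redo the computation behind it. Recently, Fritz and Netzer \cite{FN} proved an extension theorem for modules over enriched categories, based on a similar correspondence. It assumes an injective dualizing object and, as they point out, does not specialize to Arveson's theorem. What we add is the observation that both hypotheses of \cite{BOS} give exactly the assumption of Riesz' lemma at level $d^*$, so that the classical route works for every stem and makes the duality theory and the limit unnecessary.

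Section~\ref{sec:prelim} recalls the definitions and Riesz' lemma, and Section~\ref{sec:theory} proves the theorem. The rest is not needed for that proof: Section~\ref{sec:app} treats invariant maps and shows that sharpness cannot simply be deleted, and Section~\ref{sec:outlook} concludes.

\section{Preliminaries}\label{sec:prelim}

Here we fix our conventions on cones (Section~\ref{ssec:cones}) and on conic systems (Section~\ref{ssec:systems}). Vector spaces are real and finite-dimensional. We write $W'$ for the dual of $W$, and
$$\ev\colon W\otimes W'\to\R;\quad w\otimes\omega\mapsto\omega(w)$$
for the evaluation functional.

\subsection{Cones and positive functionals}\label{ssec:cones}

A \emph{cone} is a subset $P$ of a vector space that contains $0$ and is stable under nonnegative linear combinations. It is \emph{sharp} if $P\cap-P=\{0\}$. The following lemma and its proof go back to M.~Riesz \cite{Riesz}.

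\begin{lemma}[Riesz]\label{lem:riesz}
Let $P\subseteq V$ be a cone and $T\colon U\to V$ a linear map with $T(U)+P=V$. If $\ell\in U'$ is nonnegative on $T^{-1}(P)$, then $\ell=\lambda\circ T$ for some $\lambda\in V'$ that is nonnegative on $P$.
\end{lemma}

\begin{proof}
Being nonnegative on the subspace $\ker T$, the functional $\ell$ vanishes there. So it induces a functional $\lambda$ on $L=T(U)$, nonnegative on $L\cap P$. Let $v\in V\setminus L$. Since $\pm v\in L+P$, there are $a,b\in L$ with $v-a\in P$ and $b-v\in P$. For all such $a,b$ we have $b-a\in L\cap P$, so $\lambda(a)\leqslant\lambda(b)$. Choose $\lambda(v)$ between all the $\lambda(a)$ and all the $\lambda(b)$. An element of $(L+\R v)\cap P$ outside $L$ is a positive multiple of some $v-a$ or $b-v$, so $\lambda$ is nonnegative on it. Replace $L$ by $L+\R v$ and repeat until $L=V$.
\end{proof}

\subsection{Stems and conic systems}\label{ssec:systems}

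All definitions in this section are those of \cite{BOS}. A \emph{stem} is a star autonomous functor $\mc S$ from a star autonomous category $(\cat,\otimes,\one,{}^*)$ to the category of finite-dimensional real vector spaces. Let us spell out what we use of this. First, $\mc S$ preserves tensor products and duals, with their canonical isomorphisms. As in \cite{BOS} we thus identify
$$\mc S(\one)=\mc S(\one^*)=\R,\qquad \mc S(d\otimes e)=\mc S(d)\otimes\mc S(e),\qquad \mc S(d^*)=\mc S(d)',$$
and likewise for morphisms. Second, star autonomy provides a bijection $\varphi\leftrightarrow f$ between $\cat(d\otimes e,\one^*)$ and $\cat(e,d^*)$, which $\mc S$ takes to the usual bijection between bilinear forms and maps into the dual:
\begin{equation}\label{eq:curry}
\mc S(\varphi)(w\otimes v)=\big(\mc S(f)(v)\big)(w)\qquad\text{for } w\in\mc S(d),\ v\in\mc S(e).
\end{equation}

A tensor $z\in X\otimes\mc S(e)$ can be acted upon in its first factor by a linear map $\Psi\colon X\to Y$, and in its second factor by a morphism $f\in\cat(e,b)$. We abbreviate
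$$\Psi z:=(\Psi\otimes\id)(z),\qquad z^f:=(\id\otimes\mc S(f))(z).$$
The two actions commute: $(\Psi z)^f=\Psi(z^f)$.

\begin{definition}[Systems and completely positive maps]\quad
\begin{enumerate}[label=$(\roman*)$]
\item An \emph{$\mc S$-system} $\mc E$ on $Y$ is a family of closed cones $\mc E(e)\subseteq Y\otimes\mc S(e)$, indexed by the \emph{levels} $e\in\cat$, such that $z^f\in\mc E(b)$ whenever $z\in\mc E(e)$ and $f\in\cat(e,b)$.
\item Given systems $\mc G$ on $X$ and $\mc E$ on $Y$, a linear map $\Psi\colon X\to Y$ is \emph{completely positive}, written $\Psi\in\CP(\mc G,\mc E)$, if $\Psi z\in\mc E(e)$ for all $e\in\cat$ and $z\in\mc G(e)$.
\item The \emph{inverse image} $\Theta^{-1}(\mc E)$ under a linear map $\Theta\colon X\to Y$ is the system on $X$ with the cones $\{z\in X\otimes\mc S(e)\mid\Theta z\in\mc E(e)\}$.
\end{enumerate}
\end{definition}

\begin{definition}[Intrinsic cones and systems]
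The \emph{intrinsic cone} of $d\in\cat$ is
$$A(d):=\{w\in\mc S(d)\mid\mc S(\varphi)(w)\geqslant0\text{ for all }\varphi\in\cat(d,\one^*)\}.$$
The \emph{intrinsic system} $\mc A_d$ on $\mc S(d)$ has the cones $\mc A_d(e):=A(d\otimes e)$, so that $\mc A_d(\one)=A(d)$. A map $\Theta\colon X\to\mc S(c)$ is a \emph{concrete realization} of $\mc G$ on $\mc A_c$ if $\mc G=\Theta^{-1}(\mc A_c)$.
\end{definition}

In our notation, \eqref{eq:curry} reads $\mc S(\varphi)(z)=\ev(z^f)$. The definition of $\mc A_d$ therefore says
\begin{equation}\label{eq:test}
z\in\mc A_d(e)\quad\Longleftrightarrow\quad\ev(z^f)\geqslant0\ \text{ for all }f\in\cat(e,d^*).
\end{equation}
Since $(z^g)^f=z^{f\circ g}$, this also confirms that $\mc A_d$ is an $\mc S$-system.

\section{The extension theorem}\label{sec:theory}

We can now state and prove the result. Cases $(i)$ and $(ii)$, for $\mc E=\mc A_c$, are precisely \cite[Theorem 3.25]{BOS}.

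\begin{theorem}[Extension]\label{thm:ext}
Let $\mc S$ be a stem, $d\in\cat$ and $W=\mc S(d)$. Let $\mc E$ be an $\mc S$-system on $Y$, let $\Theta\colon X\to Y$ be linear, and put $\mc G=\Theta^{-1}(\mc E)$. Suppose that one of the following holds:
\begin{enumerate}[label=$(\roman*)$]
\item $\Theta$ is onto.
\item $\Theta(u)$ is an interior point of $\mc E(\one)$ for some $u\in X$, and $A(d)$ is sharp.
\item $\Theta(X)\otimes W'+\mc E(d^*)=Y\otimes W'$.
\end{enumerate}
Then every $\Psi\in\CP(\mc G,\mc A_d)$ is of the form $\Phi\circ\Theta$ with $\Phi\in\CP(\mc E,\mc A_d)$.
\end{theorem}

\begin{proof}
\emph{Reduction to $(iii)$.} Clearly $(i)$ implies $(iii)$, so assume $(ii)$. By \eqref{eq:test} with $e=\one$, the cone $A(d)$ is cut out by the functionals $\omega_f:=\mc S(f)(1)\in W'$, where $f\in\cat(\one,d^*)$. By sharpness they have no common zero except $0$, so they span $W'$. Every element of $Y\otimes W'$ is thus a sum of tensors $y\otimes\omega_f$. For large $t$ we have $p:=y+t\,\Theta(u)\in\mc E(\one)$, and then
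$$y\otimes\omega_f=\Theta(-tu)\otimes\omega_f+p^f\in\Theta(X)\otimes W'+\mc E(d^*).$$

\emph{Extension.} Assume $(iii)$. The functional $\ell(z):=\ev(\Psi z)$ on $X\otimes W'$ is nonnegative on $\mc G(d^*)$, by \eqref{eq:test} with $f=\id_{d^*}$. Lemma~\ref{lem:riesz}, for $T=\Theta\otimes\id$ and $P=\mc E(d^*)$, gives a functional $\lambda$ on $Y\otimes W'$ that is nonnegative on $\mc E(d^*)$ and satisfies $\lambda(\Theta z)=\ell(z)$. Define $\Phi\colon Y\to W=W''$ by
$$\omega(\Phi(y)):=\lambda(y\otimes\omega)\qquad\text{for }y\in Y,\ \omega\in W'.$$
Then $\omega(\Phi(\Theta(x)))=\ell(x\otimes\omega)=\omega(\Psi(x))$ for all $x$ and $\omega$, so $\Phi\circ\Theta=\Psi$. Finally, for $z\in\mc E(e)$ and $f\in\cat(e,d^*)$ we have $z^f\in\mc E(d^*)$, and hence
\begin{equation}\label{eq:cp}
\ev\big((\Phi z)^f\big)=\ev\big(\Phi(z^f)\big)=\lambda(z^f)\geqslant0.
\end{equation}
By \eqref{eq:test} this means $\Phi z\in\mc A_d(e)$, so $\Phi$ is completely positive.
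\end{proof}

\begin{remark}[What the proof uses]\label{rem:uses}
The only property of $\Psi$ that enters is $\ev(\Psi z)\geqslant0$ for $z\in\mc G(d^*)$, and the cones of $\mc E$ need not be closed. Arguments akin to the reduction step appear in \cite[Lemma 3.8]{BOS}, for interior points, and in \cite[Lemma 2.10]{DL}, as a preparation for Riesz' lemma.
\end{remark}

\begin{example}[The three basic stems] Take $\mc E=\mc A_c$ for the running examples of \cite{BOS}.
\begin{enumerate}[label=$(\roman*)$]
\item \textbf{(Vector systems)} All intrinsic cones are $\{0\}$. For surjective $\Theta$, only the passage to the quotient in Lemma~\ref{lem:riesz} remains. This is the homomorphism theorem.
\item \textbf{(Simplex systems)} For $c=\Rnn^n$ and $d=\Rnn$ we have $\ell=\Psi$, and the coefficients of $\lambda$ are the multipliers in Farkas' lemma for strictly feasible inequalities.
\item \textbf{(Operator systems)} The intrinsic cones consist of the positive semidefinite matrices, and $\ell$ sends a Hermitian block matrix $(x_{ij})$ to $\sum_{i,j}\Psi(x_{ij})_{ij}$, with $\Psi$ extended complex linearly. Up to a constant this is the functional of \cite[Chapter 6]{Paulsen}, and we obtain Arveson's theorem in finite dimensions.
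\end{enumerate}
\end{example}

\section{More stems and applications}\label{sec:app}

For stems built from group representations, $A(d)$ is rarely sharp. In this section we show that condition $(iii)$ still applies (Section~\ref{ssec:invariant}), while an interior point of $A(c)$ alone is not enough (Section~\ref{ssec:sharp}).

\subsection{Invariant extensions}\label{ssec:invariant}

Since the duality functor of $\cat$ is full, the morphisms $d^*\to c^*$ are exactly the $g^*$ with $g\in\cat(c,d)$. On elementary tensors one sees that $\ev(z^{g^*})=\ev(\mc S(g)z)$. So \eqref{eq:test} gives
\begin{equation}\label{eq:polar}
A(c\otimes d^*)=\{z\in\mc S(c)\otimes\mc S(d)'\mid\ev(\mc S(g)z)\geqslant0\text{ for all }g\in\cat(c,d)\}.
\end{equation}
We now also use the classical biduality theorem: the double dual cone of a subset of a finite-dimensional space is its closed conic hull \cite{Barvinok}.

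\begin{corollary}[Extension criterion]\label{cor:criterion}
Let $K\subseteq\mc S(c)$ and $D\subseteq\mc S(d)$ be closed cones, with $D$ sharp and $\mc S(g)(K)\subseteq D$ for all $g\in\cat(c,d)$. Let $X\subseteq\mc S(c)$ be a subspace containing an interior point $u$ of $K$, and put $Q=A(c\otimes d^*)\cap(X\otimes\mc S(d)')$. For a linear map $\Psi\colon X\to\mc S(d)$ the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $\Psi$ extends to a map in the closed conic hull of $\mc S(\cat(c,d))$.
\item $\Psi z\in A(d\otimes d^*)$ for all $z\in Q$.
\item $\ev(\Psi z)\geqslant0$ for all $z\in Q$.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{eq:polar} and functoriality, each $\mc S(g)\otimes\id$ maps $A(c\otimes d^*)$ into the closed cone $A(d\otimes d^*)$. Hence (a) implies (b). Taking $f=\id$ in \eqref{eq:test} shows that (b) implies (c).

Assume (c). As $D$ is closed and sharp, the functionals $\omega$ that are nonnegative on $D$ span $\mc S(d)'$. For such $\omega$, any $y\in\mc S(c)$ and large $t$, we have $(y+tu)\otimes\omega\in A(c\otimes d^*)$ by \eqref{eq:polar}. So $(iii)$ holds for $\mc E=\mc A_c$ and the inclusion of $X$. By Theorem~\ref{thm:ext} and Remark~\ref{rem:uses}, $\Psi$ has an extension $\Phi$ with $\ev(\Phi z)\geqslant0$ for all $z\in A(c\otimes d^*)$. The pairing $(\Phi,z)\mapsto\ev(\Phi z)$ is nondegenerate, so \eqref{eq:polar} and biduality give (a).
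\end{proof}

The last step is the argument for the Choi--Kraus decomposition in \cite[Theorem 3.21]{BOS}.

\begin{example}[Group systems]\label{ex:groups} Let $G$ be a group. We use the stems of \cite[Sections 4.3 and 4.4]{BOS}, with $c=\rho$ and $d=\sigma$.
\begin{enumerate}[label=$(\roman*)$]
\item \textbf{(Conic $G$-systems)} The objects are representations $\rho$ of $G$ preserving a closed cone $C_\rho$. The morphisms $\rho\to\sigma$ are the positive intertwiners, and they form a closed cone. With $K=C_\rho$ and a sharp $D=C_\sigma$, Corollary~\ref{cor:criterion} describes the maps that extend to positive intertwiners. This is \cite[Corollary 4.8]{BOS}, and for trivial $G$ it is the vector-valued Riesz theorem \cite[Corollary 4.2]{BOS}. Note that invariant functionals vanish on all $w-\sigma(g)w$. So $A(\sigma)$ is not sharp, and case $(ii)$ of the theorem does not apply, unless $\sigma$ is trivial.
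\item \textbf{(Operator $G$-systems)} The objects are unitary representations $\rho$ on finite-dimensional complex Hilbert spaces $H_\rho$, and $\mc S(\rho)$ is the space of Hermitian operators on $H_\rho$. A morphism $\rho\to\sigma$ is an intertwiner $T\colon H_\sigma\to H_\rho$, acting by $M\mapsto T^*MT$. The conic hull of these maps is closed, since those with $\mathrm{tr}(T^*T)=1$ form a compact subset of the affine hyperplane $\mathrm{tr}\,\Phi(I)=1$. Take for $K$ and $D$ the positive semidefinite cones. If $X$ contains a positive definite operator, we find that $\Psi$ extends to a map $M\mapsto\sum_iT_i^*MT_i$, with intertwiners $T_i$, if and only if (b) holds.
\end{enumerate}
\end{example}

\subsection{The role of sharpness}\label{ssec:sharp}

In the arXiv version of \cite[Corollary 4.10]{BOS}, the last equivalence is stated under the weaker assumption that $X$ meets the interior of $A(\rho)$. The next example shows that this assumption is too weak, and also that sharpness cannot be omitted from Theorem~\ref{thm:ext}$(ii)$.

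\begin{example}[A map without extension]
Consider operator $G$-systems for $G=\{\pm1\}$, and let $\rho$ and $\sigma$ be the actions by scalar multiplication on $\mathbb C^2$ and $\mathbb C$. There are no nonzero fixed vectors, so $A(\rho)$ is the whole space $\mathrm{Her}_2$ of Hermitian $2\times2$ matrices, and every subspace meets its interior. All linear maps between these representations intertwine. By \eqref{eq:polar}, $A(\rho\otimes\sigma^*)$ is therefore the positive semidefinite cone $\mathrm{Psd}_2$, and $A(\sigma\otimes\sigma^*)=\Rnn$. Put
$$X=\left\{\begin{pmatrix}a&b\\ b&0\end{pmatrix}\ \middle|\ a,b\in\R\right\},\qquad\Psi\begin{pmatrix}a&b\\ b&0\end{pmatrix}=b,$$
and let $\mc G$ be the inverse image of $\mc A_\rho$ under the inclusion of $X$. The map $\Psi$ vanishes on $\mc G(\sigma^*)=X\cap\mathrm{Psd}_2$. So it satisfies (b), and it lies in $\CP(\mc G,\mc A_\sigma)$ by the computation \eqref{eq:cp}, with $\Psi$ and $\ell$ in place of $\Phi$ and $\lambda$. An extension $\Phi$ that is completely positive, or is as in (a), would be nonnegative on $\mathrm{Psd}_2$. But for small $t>0$ every linear extension satisfies
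$$\Phi\begin{pmatrix}1&-t\\ -t&t^2\end{pmatrix}=-t+t^2\,\Phi\begin{pmatrix}0&0\\ 0&1\end{pmatrix}<0.$$
\end{example}

\section{Conclusion and outlook}\label{sec:outlook}

We have seen that extending a completely positive map into $\mc A_d$ is a scalar problem at the level $d^*$, and that the hypotheses of the extension theorem serve only to make Riesz' lemma applicable there.

The same proof reaches somewhat beyond the setting of \cite{BOS}. The spaces $X$ and $Y$ may be infinite-dimensional, if the iteration in Lemma~\ref{lem:riesz} is replaced by Zorn's lemma and the interior point in $(ii)$ by an order unit. Moreover, star autonomy enters only through \eqref{eq:test}, which can be taken as a definition for any functor to finite-dimensional vector spaces, with an arbitrary object $b$ in place of $d^*$ and $W=\mc S(b)'$. Cases $(i)$ and $(iii)$ then hold with no monoidal structure at all. We do not know whether a condition like $(iii)$ can replace the injectivity assumption in the enriched setting of \cite{FN}, where norms must be controlled as well.

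\end{document}
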